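\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{rmk*}{Remark}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand\Qlb{\bar{\mathbb Q}_\ell}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\hG{G^\vee}
\newcommand\vg{\mathfrak g^\vee}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\CH{\mathcal H}
\newcommand\CS{\mathcal S}
\newcommand\sH{\mathsf H}
\newcommand\one{\mathbf 1}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Frob{\operatorname{Frob}}
\newcommand\hgt{\operatorname{ht}}

\begin{document}

\title[The Ramanujan conjecture without the unitary dual]{On the generalized Ramanujan conjecture over function fields, without the unitary dual}
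\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of a simple group over a global function field, with one tempered component and one generic unramified component. A theorem of Ciubotaru and Harris states that all unramified components of $\pi$ are tempered. We prove it without the classification of the generic spherical unitary dual, and we allow odd unitary groups.

The classification is replaced by a short argument with minuscule coweights. That argument shows that one non-tempered possibility survives locally, which the original proof overlooks. We exclude it by a rank one computation in the cohomology of shtukas.
\end{abstract}

\maketitle

\section{Introduction}

Over a function field, unitary cuspidal representations of $GL(n)$ are tempered at every place, by Laurent Lafforgue's theorem \cite{Laf02}. Other groups have non-tempered cusp forms. Shahidi \cite{Sh} explained why, according to the Arthur Conjectures, genericity should rule these out. Once Vincent Lafforgue \cite{Laf18} had attached Galois parameters to the cusp forms on any reductive group, it became possible to look for unconditional statements of this kind. The subject of this paper is the following one, put forward by Ciubotaru and Harris \cite{CH}.

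\begin{thm*}[Theorem \ref{mainthm}, below]
Let $G$ be a connected, absolutely almost simple group over a global function field $K$, and let $\pi$ be a cuspidal automorphic representation of $G$. Suppose
\begin{enumerate}
\item at some place $v$, both $G$ and $\pi_v$ are unramified, and $\pi_v$ is generic;
\item at some place $u$, the component $\pi_u$ is tempered.
\end{enumerate}
Then $\pi_x$ is tempered at every place $x$ where $G$ and $\pi$ are unramified.
\end{thm*}

\begin{rmk*}
The statement in \cite{CH} also excludes odd unitary groups at $v$ and a few small characteristics. The second restriction was dropped in \cite{CH2}. The theorem passes at once to restrictions of scalars of such groups.
\end{rmk*}

The proof has three parts. The first follows the strategy of \cite{CH}. Frobenius weights provide a single element $h$ of the coroot lattice of the dual group $\hG$ such that every Satake parameter has the form $c_xq_x^{h/2}$, with $c_x$ compact. We must show that $h=0$.

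The second part takes the place of \cite[\S\S4--5]{CH}, and of the classification of the unitary dual on which those sections rest. Let $H$ be the centralizer of $c_v$. Genericity says that no root of $H$ takes the value $2$ on $h$. Unitarity says that no simple root takes a larger value. So $h$ is minuscule for $H$, and a minuscule element of the coroot lattice is zero. When $G$ is split at $v$ and the Satake parameter is real, this is the entire argument.

In general the coroot lattice of $H$ is smaller than that of $\hG$, and one further possibility appears: $h$ is the coroot of a long root, and $c_v$ acts by $-1$ on the root line. Such generic unitary representations do exist, for instance for $G_2$. They contradict the last corollary of \cite[\S4]{CH}, whose proof discards the compact part of the parameter (Remark \ref{gap}). A complete proof of the theorem therefore needs some further global input.

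The third part supplies it. In the surviving case, Chebotarev's theorem gives a place $w$ where $\pi$ is \emph{not} generic. We show that this forces $\Qlb(-1)$ to occur in the cohomology of shtukas with one adjoint leg. The Eichler--Shimura relation then contradicts genericity at $v$. This part is not elementary, since it quotes the basic theorems on central sheaves and on nearby cycles for shtukas. It is needed only for the case missing from \cite{CH}.

Other approaches to the Ramanujan Conjecture over $K$ are known. Sawin and Templier \cite{ST} assume a special supercuspidal component and cyclic base change. For everywhere unramified forms, the conjectures of Gaitsgory, Lafforgue and Raskin \cite{GLR} are addressed in \cite{UAR} by means of the geometric Langlands correspondence. The closest work is the preprint \cite{OAI}, which treats split groups at any level and, for split adjoint groups, obtains the theorem without hypothesis (2). Its proof combines the derived Satake equivalence, categorical traces, amplitude estimates from the Springer resolution, a trace identity, and an induction over the continuous spectrum. We use none of these, and we do not assume $G$ split. Our \S\ref{s:global} does share two tools with \cite{OAI}: rotation of kernels by partial Frobenius, and separation of Wakimoto layers by their eigenvalues.

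\section{Parameters of cuspidal representations and their weights}\label{s:param}

Let $K$ be the function field of a curve $C$ over a finite field of characteristic $p$, and put $\Gamma=Gal(K^{sep}/K)$. For a place $x$, let $q_x$ be the order of the residue field and $\Frob_x$ a geometric Frobenius element. Call $x$ \emph{unramified} if $G$ and $\pi$ are both unramified there. We write $\vg$ for the Lie algebra of $\hG$, and use the form of ${}^LG$ with finitely many components.

Fix $\ell\ne p$ and an isomorphism $\iota:\Qlb\simeq\mathbb C$. We take $\pi$ with coefficients in $\Qlb$. Absolute values, unitarity and temperedness refer to $\iota$. A semisimple element of ${}^LG$ is uniquely the product of a compact element and a hyperbolic element that commute. An unramified representation is tempered exactly when its Satake parameter is compact.

We quote three results.

\begin{enumerate}
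\item[(P1)] \cite{Laf18} There is a continuous parameter $\sigma:\Gamma\to{}^LG(\Qlb)$ whose image has reductive Zariski closure $M$. At each unramified place $x$ it is unramified, and the semisimple part of $\sigma(\Frob_x)$ is the Satake parameter $s_x$ of $\pi_x$.
\item[(P2)] \cite[VII.6--VII.8]{Laf02}, \cite[1.8.4]{De} An irreducible lisse $\Qlb$-sheaf on an open subset of $C$ is $\iota$-pure of some real weight. At the missing points, its Weil--Deligne representations are $\iota$-pure of that weight for the monodromy filtration.
\item[(P3)] \cite{GL}, \cite[Theorem 1.2]{GHS} If $\pi_u$ is tempered, the semisimplification of $\sigma|_{W_{K_u}}$ is conjugate to
\begin{equation}\label{ss}
\gamma\mapsto\phi\big(\gamma,\operatorname{diag}(|\gamma|^{1/2},|\gamma|^{-1/2})\big)
\end{equation}
for a parameter $\phi:W_{K_u}\times SL(2)\to{}^LG$ that is bounded on $W_{K_u}$. If $\pi_u$ is in the discrete series, this holds for every $\iota$.
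\end{enumerate}

We say that a semisimple $h\in\vg$ lies \emph{in the coroot lattice} if it is the derivative of a cocharacter of the simply connected cover of $\hG$. For part (a) of the next lemma, compare \cite[Theorem 11.7]{ST}.

\begin{lemma}\label{weight}
\textup{(a)} There is a semisimple $h\in\vg$, with real eigenvalues and fixed by $\Ad\sigma(\Gamma)$, such that $s_x$ has hyperbolic part $q_x^{h/2}$ for every unramified $x$.

\textup{(b)} If the conclusion of \textup{(P3)} holds, then $h$ lies in the coroot lattice.
\end{lemma}

\begin{proof}
By (P2), every irreducible representation of $M$ has a weight, and weights add under tensor products. Multiplication by the weight is thus a derivation of the fiber functor on representations of $M$, that is, an element $h$ of $\operatorname{Lie}M\subset\vg$. It acts on each irreducible representation by a real scalar, and (a) follows.

The Frobenius-semisimple Weil--Deligne parameter of $\sigma$ at $u$ corresponds to a homomorphism $\phi':W_{K_u}\times SL(2)\to M$. By the second half of (P2), $\phi'(\Frob_u,1)$ has hyperbolic part $q_u^{h/2}$. Let $h'$ and $h''$ be the images of $\operatorname{diag}(1,-1)\in\mathfrak{sl}(2)$ under $\phi'$ and $\phi$. Formula \eqref{ss} gives conjugate parameters for $\phi'$ and $\phi$. Comparing hyperbolic parts, we find that $h-h'$ is conjugate to $-h''$. Since $SL(2)$ is simply connected, $h'$ and $h''$ lie in the coroot lattice. As $h$ commutes with $h'$, so does $h$.
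\end{proof}

\section{The main theorem}

\begin{thm}\label{mainthm}
Let $G$ be connected and absolutely almost simple over $K$, and let $\pi$ be cuspidal. Suppose that $\pi_v$ is generic at some unramified place $v$, and that $\pi_u$ is $\iota$-tempered at some place $u$. Then $\pi_x$ is $\iota$-tempered at every unramified place $x$. If $\pi_u$ is in the discrete series, the conclusion holds for every $\iota$.
\end{thm}

We need two classical facts about an unramified group over a local field with residue field of order $q$; see \cite{CS}, \cite{Ka} and \cite[\S2]{Li}. Let $s$ be a Satake parameter.

\begin{enumerate}
\item[(L1)] If the spherical representation with parameter $s$ is generic, then $q$ is not an eigenvalue of $\Ad(s)$ on $\vg$.
\item[(L2)] If the group is adjoint and $q$ is not an eigenvalue of $\Ad(s)$, then the principal series with parameter $s$ is irreducible.
\end{enumerate}

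The theorem follows from two propositions, proved in \S\ref{s:local} and \S\ref{s:global}. Roots and coroots are always those of $\hG$ or of its subgroups. If $\alpha$ is a long root, then $\alpha$ is the only root $\beta$ with $\langle\beta,\alpha^\vee\rangle\geq2$. In particular $\vg_\alpha$ is the $2$-eigenspace of $\operatorname{ad}\alpha^\vee$.

\begin{prop}\label{local}
Let $s=cq^{h/2}$ be the polar decomposition of the Satake parameter of a generic unitary spherical representation of $G(K_v)$, where $q=q_v$. Suppose that $h$ is nonzero and lies in the coroot lattice. Then $h=\alpha^\vee$ for a long root $\alpha$, and $\Ad(c)$ acts on $\vg_\alpha$ by $-1$. This cannot happen if $G$ is split of type $A_n$ or $B_n$ over $K_v$.
\end{prop}

\begin{prop}\label{global}
Suppose that $G$ is not of type $A_1$ and that the element $h$ of Lemma \ref{weight} is the coroot of a long root. Suppose that $q_w$ is an eigenvalue of $\Ad(s_w)$ at one unramified place $w$ where $G$ is split. Then $q_x$ is an eigenvalue of $\Ad(s_x)$ at every unramified place $x$.
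\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix any $\iota$ for which the conclusion of (P3) holds. By Lemma \ref{weight} it suffices to show that $h=0$. Suppose not. Since $\pi$ is cuspidal, $\pi_v$ is unitary, and Proposition \ref{local} gives $h=\alpha^\vee$.

The group $\Gamma$ fixes $h$, so it acts on the line $\vg_\alpha$. Write this action as $\chi\otimes\Qlb(-1)$, so that $\Frob_x$ acts by $\chi(\Frob_x)q_x$. Then $\chi(\Frob_v)=-1$. By class field theory, some positive power of $\chi$ has the form $b^{\deg}$. Evaluating at $\Frob_v$ shows that $b$ is a root of unity, so $\chi$ has finite order.

Chebotarev's theorem now provides an unramified place $w$ where $G$ is split and $\chi(\Frob_w)=1$. By Proposition \ref{global}, $q_v$ is an eigenvalue of $\Ad(s_v)$. This contradicts (L1).
\end{proof}

\section{Generic spherical unitary points in the coroot lattice}\label{s:local}

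We prove Proposition \ref{local}, for split and nonsplit groups together. We use a standard description of the union of the closed alcoves around the origin, valid for any root system:
\begin{equation}\label{voronoi}
|\gamma(y)|\le1\text{ for all roots }\gamma
\iff y\text{ is shortest in its class modulo the coroot lattice.}
\end{equation}

\subsection{Reduction to the adjoint group}
Only two properties of $s$ will be used. First, $q$ is not an eigenvalue of $\Ad(s)$, by (L1). Second, the spherical module of the Iwahori--Hecke algebra with parameter $s$ is unitary.

The Iwahori--Hecke algebra of the adjoint group is obtained from that of $G$ by enlarging the finite group of elements of length zero, so induction from one to the other preserves unitarity. Some irreducible summand of the induced module contains the original module. That summand is spherical, and its parameter lifts $s$. We may therefore assume that $G$ is adjoint.

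Then $\hG$ is simply connected, and the centralizer $H$ of $c$ in $\hG$ is connected, by Steinberg's theorem. Choose a Cartan subalgebra of $\operatorname{Lie}H$ containing $h$, and positive roots for which $h$ is dominant. Let $w_H$ be the longest element of the Weyl group of $H$. The following holds for real $y$ in this Cartan subalgebra.
\begin{itemize}
\item The number $q$ is an eigenvalue of $\Ad(cq^{y/2})$ if and only if $\gamma(y)=2$ for some root $\gamma$ of $H$.
\item The spherical module with parameter $cq^{y/2}$ is Hermitian if and only if this parameter is conjugate to $cq^{-y/2}$. For dominant $y$, this means $w_Hy=-y$.
\end{itemize}
So $w_Hh=-h$, and the roots of $H$ take integer values other than $2$ on $h$.

\subsection{The element $h$ is minuscule for $H$}\label{minuscule}
We start with the usual argument that unbounded regions are not unitary. Suppose that $\gamma(h)>2$ for a simple root $\gamma$. The same is then true of $\gamma'=-w_H\gamma$. Let $\mu$ be the sum of the fundamental coweights attached to $\gamma$ and $\gamma'$, and consider $y=h+t\mu$ for $t\ge0$.

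We have $w_Hy=-y$. A positive root that involves $\gamma$ or $\gamma'$ exceeds $2$ on $y$, and the others do not vary with $t$. By (L2), all the principal series with parameters $cq^{y/2}$ are irreducible and Hermitian. Normalize their invariant forms on the spherical vector. On the finite-dimensional space of Iwahori invariants these forms are nondegenerate and continuous in $t$, so they remain positive definite. But the parameters of unitary modules form a bounded set, which is a contradiction.

Hence every simple root takes the value $0$ or $1$ on $h$. Any positive root is reached through a chain of roots by adding one simple root at a time. Along the chain, the value on $h$ grows by at most $1$ at each step and never equals $2$. Therefore $|\gamma(h)|\le1$ for every root $\gamma$ of $H$.

Let $\Lambda_H$ be the coroot lattice of $H$. By \eqref{voronoi}, $h$ is shortest in $h+\Lambda_H$. Since $h\neq0$ and $2h=h-w_Hh$, we obtain
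\begin{equation}\label{order2}
h\notin\Lambda_H,\qquad 2h\in\Lambda_H.
\end{equation}

\subsection{The class of order two}\label{class}
Let $\vartheta$ be the pinned automorphism of $\vg$ given by Frobenius, and let $\Lambda$ be the $\vartheta$-fixed part of the coroot lattice of $\hG$. We recall the description of $H$ by the affine diagram of $(\vg,\vartheta)$ \cite[\S\S8.3, 8.6]{Kac}. The nodes of the diagram index generators $h_0,\dots,h_l$ of $\Lambda$, subject to the single relation $\sum a_i^\vee h_i=0$, where the $a_i^\vee$ are the dual labels. After conjugation, the $h_j$ with $j$ in some proper subset $J$ of the nodes are simple coroots for $H$, and $h\in\Lambda$. (The reference assumes that $c$ has finite order. One may replace $c$ by a nearby torsion element of the compact group it generates, which has the same centralizer.)

Write $h=\sum m_ih_i$ with $m_i\in\ZZ$. By \eqref{order2}, there is an odd integer $k$ with $2m_i=ka_i^\vee$ for all $i\notin J$. So some label is even, all nodes with odd label lie in $J$, and
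\[
h=\sum_{j\in J}\Big(m_j-\frac{ka_j^\vee}2\Big)h_j\ \equiv\ z:=\frac12\sum_{a_j^\vee\text{ odd}}h_j\pmod{\Lambda_H}.
\]
The diagrams $A_n^{(1)}$ and $C_n^{(1)}$ have no even dual label, which gives the last assertion of the proposition. In every other diagram the nodes with odd label are pairwise non-adjacent. Normalize the invariant form on $\vg$ so that coroots of long roots have square length $2$. The square lengths of the $h_j$ with odd label are then as follows.
\[
\begin{array}{c|c|c|c|c}
D_n^{(1)},\,E_n^{(1)}&B_n^{(1)},\,F_4^{(1)}&G_2^{(1)},\,D_4^{(3)}&A_{2n-1}^{(2)},\,D_n^{(2)},\,E_6^{(2)}&A_{2n}^{(2)}\\ \hline
2,2,2,2&2,2,4&2,6&4,4&8
\end{array}
\]
The sum is always $8$. Thus $(h,h)\le(z,z)=2$.

On the other hand, \eqref{voronoi} for $\hG$ gives a root $\alpha$ with $\alpha(h)\ge2$. The Cauchy--Schwarz inequality forces $\alpha$ to be long and $h=\alpha^\vee$.

Finally, a representative of $w_H$ commutes with $c$ and carries $\vg_\alpha$ to the dual line $\vg_{-\alpha}$. So $\Ad(c)$ acts on $\vg_\alpha$ by $\pm1$, and $+1$ is excluded by (L1). This proves Proposition \ref{local}.\qed

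\begin{remark}\label{gap}
The case left open by Proposition \ref{local} does occur. Let $G$ be split of type $G_2$, and let $c\in\hG$ have order $2$, so that $H=SO(4)$. The relation is $h_0+2h_1+h_2=0$, and $J=\{0,2\}$. Hence $z=-h_1$ is a coroot of $\hG$, and both simple roots of $H$ take the value $1$ on it.

For $0\le t\le1$, the principal series with parameter $cq^{tz/2}$ is irreducible and Hermitian, and it is unitary at $t=0$. At $t=1$ it is therefore generic, unitary and non-tempered, although its parameter is half-integral in every representation of $\hG$. This contradicts part (1) of the last corollary of \cite[\S4]{CH}. The proof given there assumes that the real part of a generic unitary parameter is again generic and unitary. Here the real part $q^{z/2}$ is a point of reducibility.
\end{remark}

\section{The remaining point}\label{s:global}

We prove Proposition \ref{global}, which is a form of Ihara's lemma. Put $q=q_w$, and let $I\subset G(K_w)$ be an Iwahori subgroup of a hyperspecial subgroup for which $\pi_w$ is spherical.

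The following picture, for forms of $PGL(2)$, serves as motivation. Shtukas with one adjoint leg form a surface, whose fiber at $w$ contains a configuration of projective lines. If $\pi_w$ is trivial, then $\pi$ contributes a zero-cycle that is nontrivial on this configuration. Weights prevent the cycle from dying on the surface, and $\Gamma$ acts on its class through $\Qlb(-1)$. We carry this over to $G$ by means of two conjugate copies of $\mathbb P^1$ in the affine Hecke category.

\subsection{Sheaves on the affine flag variety}
Our references are \cite{Ga}, \cite[\S3]{AB} and \cite{AR}. We work with $I$-equivariant complexes on the affine flag variety $Fl$ at $w$, over $\bar{\mathbb F}_q$. Convolution is written as a product, with unit $\one$, and $\sH(X)=H^\bullet(Fl,X)$. The objects below carry Weil structures over $\mathbb F_q$.

A simple affine reflection $r$ has a Schubert curve $\mathbb P^1$, with open cell $j:\mathbb A^1\to\mathbb P^1$. Put
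\[
\nabla_r=Rj_*\Qlb,\qquad\Delta_r=j_!\Qlb[2](1),\qquad\omega_r=(\Qlb)_{\mathbb P^1}[2](1).
\]
Then $\Delta_r=\nabla_r^{-1}$, and there are distinguished triangles
\begin{gather}
\one\to\omega_r\to\nabla_r[2](1)\xrightarrow{\ \epsilon\ }\one[1],\label{gysin}\\
\Delta_r\to\omega_r\to\one[2](1)\to\Delta_r[1].\label{open}
\end{gather}
Call a product of objects $\nabla_r^{\pm1}$ a \emph{word}. A word $X$ has only scalar endomorphisms, and $\sH(X)=\Qlb$ canonically. We always identify isomorphic words by the unique isomorphism that induces the identity on $\sH$. These identifications respect products and Weil structures.

Let $Q$ be the root lattice of $\hG$, which is the lattice of translations in the affine Weyl group. Let $\hgt$ be the height and $\le$ the usual partial order on $Q$. For dominant $\mu\in Q$, let $J_\mu$ be the product of the $\nabla_r$ along a reduced expression of the translation $t^\mu$. This extends to all $\mu\in Q$ with $J_\mu J_{\mu'}=J_{\mu+\mu'}$. The perverse Wakimoto sheaf is $J^\natural_\mu=J_\mu[2\hgt\mu](\hgt\mu)$. We have:
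\begin{enumerate}
\item[(W1)] $J_\lambda=\nabla_rJ_{\lambda-\alpha}\nabla_r$, if $r$ is the reflection in a simple root $\alpha$ and $\langle\lambda,\alpha^\vee\rangle=1$. This is Bernstein's relation in the braid group \cite[\S2]{Lu}.
\item[(W2)] $\Hom^\bullet(J_\mu,J_{\mu'})=0$ unless $\mu'\le\mu$.
\end{enumerate}

Let $\CS$ be the Satake sheaf, of weight $0$, of the adjoint representation of ${}^LG$. Let $Z$ be its sheaf of nearby cycles on $Fl$, which is Gaitsgory's central sheaf. The choice of $\Frob_w$ gives it a Weil structure. We quote the following from \cite{Ga} and \cite[\S3.6]{AB}.
\begin{enumerate}
\item[(Z1)] $Z$ has an increasing filtration indexed by $(Q,\le)$, with graded pieces $J_\beta^\natural\otimes\vg_\beta$, where $\beta$ is a root or zero. On $\sH(Z)=\vg$ it induces the filtration by weight spaces, and $\vg_\beta$ lies in degree $-2\hgt\beta$.
\item[(Z2)] There are isomorphisms of Weil sheaves $J_\mu ZJ_\mu^{-1}\simeq Z$, multiplicative in $\mu$, that induce our identifications on the graded pieces. They are functorial in the equivariant complex on the affine Grassmannian whose nearby cycles are taken.
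\end{enumerate}

Let $c_1$ be the Chern class of the determinant line bundle of the adjoint representation of $G$, and let $\delta$ be the unit Satake sheaf. The Casimir element and the Lie bracket of $\vg$ give a morphism, defined over $K$,
\[
\xi:\ \delta\longrightarrow\CS*\CS\xrightarrow{\ c_1*1\ }\CS*\CS[2](1)\longrightarrow\CS[2](1).
\]
We also write $\xi:\one\to Z[2](1)$ for its nearby cycles. On cohomology, $c_1$ acts by a principal nilpotent element $e\in\vg$ (\cite{Gi}; see also \cite[\S5.3]{Zhu}). For bases $x_i,x^i$ that are dual under the Killing form, $\sH(\xi)$ therefore sends $1$ to $\sum[[e,x_i],x^i]=e$. Since $e$ is principal and lies in degree $2$,
\begin{equation}\label{principal}
\sH(\xi)(1)\text{ has a nonzero component in }\vg_{-\alpha}\text{ for every simple root }\alpha.
\end{equation}
The class $\xi$ is the familiar degree two generator in derived Satake \cite{BF}, which is expected to account for Arthur's $SL(2)$; compare \cite{GLR}. We need only \eqref{principal}.

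\subsection{Cohomology of shtukas}
Choose a parahoric model of $G$ over $C$ that is Iwahori at $w$. Add a level structure away from $w$, so that the resulting open compact subgroup $U$ has $U_w=I$ and $\pi^U\ne0$. Let $\TT$ be the spherical Hecke algebra away from a large finite set of places containing $w$, and let $\fm\subset\TT$ be the maximal ideal of $\pi$.

Consider the stack of shtukas of this level with one leg. Let $\CH^j$ be the compactly supported cohomology of its geometric generic fiber, with coefficients in $\CS$. Its fiber at a geometric point over $w$ maps smoothly to (truncations of) $I\backslash Fl$. Let $F^j(X)$ be the compactly supported cohomology of the pullback of $X$ to that fiber. Then $F$ is a cohomological functor to $\TT$-modules, and a Weil structure on $X$ gives a Frobenius operator $\varphi$ on $F(X)$. The space $F^0(\one)$ consists of finitely supported automorphic functions. On it $\varphi=1$, and orthogonal projection makes $\pi^U$ a direct summand for all Hecke operators.

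We quote three general results.
\begin{enumerate}
\item[(S1)] \cite[Proposition 7.1 and \S12]{Laf18}, \cite{Xue}, \cite[3.3.1]{De} The space $\CH^j$ is a union of finite-dimensional continuous representations of $\Gamma$, unramified almost everywhere and mixed of weights $\le j$. For almost all $x$, $\Frob_x$ is annihilated by the Hecke polynomial of the adjoint representation, which reduces modulo $\fm$ to the characteristic polynomial of $\Ad(s_x)$.
\item[(S2)] \cite{Sal}, \cite{EX} Nearby cycles commute with the compactly supported cohomology of shtukas. Thus the canonical map $F^j(Z)\to\CH^j$ is an isomorphism. Being canonical, it is compatible with $\TT$, with Frobenius at $w$, and with $\xi$.
\item[(S3)] \cite[\S3]{Laf18}, \cite{Sal} Partial Frobenius morphisms are universal homeomorphisms, and their composite over all the modifications is the total Frobenius.
\end{enumerate}

The next lemma is an argument in the style of Boston, Lenstra and Ribet.

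\begin{lemma}\label{galois}
Let $\rho$ be an irreducible constituent of the $\Gamma$-module $\CH^j[\fm]$ or $\CH^j/\fm\CH^j$, and let $x$ be any unramified place, $x=w$ included. Then $\rho$ is unramified at $x$. The eigenvalues of $\rho(\Frob_x)$ are eigenvalues of $\Ad(s_x)$, and have absolute value at most $q_x^{j/2}$.
\end{lemma}

\begin{proof}
By (S1) and Chebotarev's theorem, the characteristic polynomial of $\Ad\sigma(\gamma)$ annihilates $\rho(\gamma)$ for every $\gamma\in\Gamma$. So the normal subgroup $\ker\sigma$ acts unipotently. It has a nonzero fixed vector by Kolchin's theorem, and hence acts trivially. Finally, $\rho$ is pure wherever it is unramified by (P2), and its weight is at most $j$ by (S1).
\end{proof}

We use (S3) in the manner of Xiao and Zhu \cite{XZ}. By proper base change, $F(XY)$ is computed on the stack of chains $\mathcal E_0\dashrightarrow\mathcal E_1\dashrightarrow{}^\tau\mathcal E_0$. A partial Frobenius moves the first modification to the end of the chain and to the next geometric point over $w$. Modifications at distinct points commute, so we can repeat this $\deg w$ times. For $X$ with a Weil structure we obtain isomorphisms
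\[
\operatorname{rot}_X:F(YX)\xrightarrow{\ \sim\ }F(XY).
\]
They are natural in $Y$ and commute with $\TT$ and $\varphi$. Moreover $\operatorname{rot}_{XX'}=\operatorname{rot}_X\operatorname{rot}_{X'}$, and $\operatorname{rot}_X=\varphi$ when $Y=\one$. For a word $X$, define
\[
\kappa_X:\ F(Y)=F(YX^{-1}X)\xrightarrow{\ \operatorname{rot}_X\ }F(XYX^{-1}).
\]
Then $\kappa_{XX'}=\kappa_X\kappa_{X'}$, and $\kappa_X=\varphi$ on $F(X)$.

Put $\theta_\mu=q^{-\hgt\mu}\kappa_{J_\mu}$. This defines an action of $Q$ on each $F(J_\beta^\natural)$. By (Z2) it also defines an action on $F(Z)$, compatible with the long exact sequences of the filtration (Z1). Because of the Tate twist in $J^\natural_\beta$,
\begin{equation}\label{theta}
\theta_\beta=\varphi\quad\text{on }F(J_\beta^\natural).
\end{equation}

\begin{lemma}\label{hecke}
Let $T_r$ be the Iwahori--Hecke operator of a simple affine reflection $r$. The map $F^0(\one)\to F^0(\omega_r)$ is onto, with kernel $\ker(T_r+1)$, and $F^2(\nabla_r)=0$. On $F^0(\one)$ we have $\kappa_{\nabla_r}=qT_r^{-1}$. Consequently the $\theta_\mu$ act there as Bernstein's operators, normalized to act by $q^{-\hgt\mu}$ on the trivial representation.
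\end{lemma}

\begin{proof}
The shtukas of relative position at most $r$ form a $\mathbb P^1$-bundle over a discrete stack. Those of trivial position are the points $\mathbb P^1(\mathbb F_q)$ of each fiber. The operator $T_r$ acts by $q$ on functions that are constant on fibers, and by $-1$ on functions with sum zero on fibers. The first assertions now follow from the cohomology of $\mathbb P^1\setminus\mathbb P^1(\mathbb F_q)$.

Write $\kappa=\kappa_{\nabla_r}$. The residue map $\epsilon$ identifies $F^1(\nabla_r)$ with the functions of sum zero, twisted by $(-1)$. On $F^1(\nabla_r)$ we therefore have $\kappa=\varphi=q$. The generic stalk of $\nabla_r\nabla_r$ is $H^\bullet(\mathbb G_m)$, and on it $\epsilon\nabla_r$ and $\nabla_r\epsilon$ are the residues at the two punctures. These are opposite, so conjugation by $\nabla_r$ sends $\epsilon$ to $-\epsilon$. Thus $\kappa=-q$ on functions of sum zero.

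Conjugation by $\nabla_r$ fixes $\omega_r$ up to isomorphism. Each of the maps
\[
\one\to\omega_r,\qquad\Delta_r\to\omega_r,\qquad\omega_r\to\one[2](1)
\]
spans its Hom space, so conjugation multiplies each by a scalar. The first two scalars agree, since both maps are isomorphisms on $\sH^0$. The third map shows that $\kappa$ preserves the functions constant on fibers. The first two identify these functions with $F^0(\omega_r)=F^0(\Delta_r)$, where $\kappa=\kappa_{\Delta_r}^{-1}=\varphi^{-1}=1$.
\end{proof}

\subsection{A summand that is trivial in rank one}

\begin{lemma}\label{summand}
There are a long simple root $\alpha$, with reflection $r$, and a character $t$ of $Q$ satisfying
\begin{equation}\label{t}
t(\alpha)=q^{-1},\qquad|t(\mu)|=q^{-\langle\mu,\alpha^\vee\rangle/2}\quad(\mu\in Q),
\end{equation}
with the following properties. The generalized $t$-eigenspace $V\subset\pi^U$ of the $\theta_\mu$ is nonzero, and $T_r=q$ on $V$. There is a projection $\operatorname{pr}:F^0(\one)\to V$ that commutes with $\TT$, $T_r$ and the $\theta_\mu$.
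\end{lemma}

\begin{proof}
The weights of the $\theta_\mu$ on $\pi_w^I$ lie in the Weyl group orbit defined by $s_w$. By the hypotheses of Proposition \ref{global}, each $t$ in this orbit satisfies \eqref{t} for a unique long root $\alpha_t$.

Choose $t_0$ in the orbit with $\alpha_{t_0}$ simple. It extends to a character of the corresponding rank one parabolic subalgebra, in which the reflection acts by $q$. The induced module is spherical and has the central character of $\pi_w^I$, so $\pi_w^I$ is a subquotient of it. The weights of the induced module are the $yt_0$, for $y$ in the Weyl group with $y\alpha_{t_0}>0$. Hence $\alpha_t>0$ for every weight $t$ of $\pi_w^I$.

Take a weight $t$ for which $\alpha=\alpha_t$ has least height. If $\alpha$ were not simple, some simple root $\gamma$ would have $\langle\gamma,\alpha^\vee\rangle=1$. Then $t(\gamma)\ne1,q^{\pm1}$, so the intertwining operator for $\gamma$ would be invertible at $t$. The reflection of $t$ in $\gamma$ would be a weight with a root of smaller height. So $\alpha$ is simple.

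Since $\alpha_{rt}=-\alpha$, the character $rt$ is not a weight. Thus $V$ is a generalized eigenspace in $\pi^U$ for the center of the algebra generated by $T_r$ and the $\theta_\mu$, and this gives the projection. The only irreducible module of that algebra whose sole weight is $t$ is the character with $T_r=q$. As $T_r$ is semisimple, $T_r=q$ on $V$.
\end{proof}

\subsection{Proof of Proposition \ref{global}}
Fix $\alpha,r,t,V$ as in Lemma \ref{summand}, and a nonzero $f\in V$. The class $\xi f\in\CH^2(1)$ is $\Gamma$-invariant and is killed by $\fm$. If it is nonzero, then $\Qlb(-1)$ occurs in $\CH^2[\fm]$, and Lemma \ref{galois} gives the proposition. We therefore assume that $\xi f=0$ and derive a contradiction. By (S2), $\xi f$ also vanishes in $F^2(Z)(1)$.

\medskip\noindent\emph{Step 1: separating the layers of $Z$.}
Let $\alpha^\perp=\{\mu\in Q:\langle\mu,\alpha^\vee\rangle=0\}$. The lattice $Q'=\alpha^\perp\oplus\ZZ\alpha$ contains $2Q$. In the commutative ring $\Qlb[Q'][\varphi]$, define maximal ideals $\fn_\pm$ by
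\[
\theta_\mu=t(\mu)\quad(\mu\in\alpha^\perp),\qquad\theta_\alpha=q^{\pm1},\qquad\varphi=q.
\]
By \eqref{t}, the value of $\theta_{2\beta}$ at $\fn_\pm$ has modulus $q^{\pm\langle\beta,\alpha^\vee\rangle}$. If $\beta$ is a root or zero, this equals $q^2$ only for $\beta=\pm\alpha$. Since $\theta_{2\beta}-\varphi^2$ kills $F(J_\beta^\natural)$ by \eqref{theta}, the localizations satisfy
\begin{equation}\label{separate}
F(J_\beta^\natural)_{\fn_\pm}=0\quad(\beta\ne\pm\alpha),\qquad\text{and so}\qquad F(Z)_{\fn_\pm}\simeq F(J^\natural_{\pm\alpha})_{\fn_\pm}.
\end{equation}

Let $Z_{<0}\subset Z_{\le0}\subset Z$ be the indicated steps of the filtration. By (W2), $\xi$ lifts uniquely to $\xi':\one\to Z_{\le0}[2](1)$. By uniqueness and (Z2), $F(\xi')$ commutes with $\varphi$ and the $\theta_\mu$. So $\xi'f$, viewed in $F^2(Z_{\le0})$, is killed by a power of $\fn_-$. Its image in $F^2(Z)$ is zero, and $F^2(Z_{\le0})\to F^2(Z)$ is an isomorphism at $\fn_-$ by \eqref{separate}. Hence $\xi'f=0$.

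\medskip\noindent\emph{Step 2: the class of a point.}
Since $G$ is not of type $A_1$, there is a root $\lambda$ with $\langle\lambda,\alpha^\vee\rangle=1$. Write $\nabla_1,\Delta_1,\omega_1$ for $\nabla_r,\Delta_r,\omega_r$. Write $\nabla_0,\Delta_0,\omega_0$ for their images under $X\mapsto J_\lambda XJ_\lambda^{-1}$; these again fit into triangles \eqref{gysin} and \eqref{open}. By (W1),
\[
J_\alpha=\nabla_0\nabla_1,\qquad J_{-\alpha}=\Delta_1\Delta_0.
\]
Put $\Omega=\omega_1\omega_0$, and let $\eta:\one\to\omega_1\to\Omega$ be the map given by \eqref{gysin}. We claim that $\eta$ factors through $\xi'$.

The cone of $\eta$ is built from shifts of $\nabla_0$, $\nabla_1$ and $\nabla_1\nabla_0$. These are conjugate to $\nabla_r$ or to $J_\alpha$, so $\Hom^\bullet(\one,-)$ vanishes on all three. It follows that $\Hom^\bullet(\one,\Omega)=\Hom^\bullet(\one,\one)$. In particular
\[
\Hom(\one,\Omega[-1])=0,\qquad\Hom(\one,\Omega)=\Qlb\,\eta.
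\]
As $-\alpha$ is maximal among the negative roots, we have a map
\[
Z_{<0}[2](1)\longrightarrow J^\natural_{-\alpha}[2](1)=\Delta_1\Delta_0\longrightarrow\Omega.
\]
The quotient $Z_{\le0}/Z_{<0}$ is a sum of copies of $\one$, and $\Hom(\one,\Omega[-1])=0$. So this map extends to $m:Z_{\le0}[2](1)\to\Omega$.

By \eqref{open}, the cone of $\Delta_1\Delta_0\to\Omega$ has $\sH$ only in degrees $-2$ and $-4$. That arrow is therefore an isomorphism on $\sH^0$, and \eqref{principal} shows that $m\xi'\ne0$. Thus $m\xi'$ is a nonzero multiple of $\eta$, as claimed. By Step 1, $\eta f=0$ in $F^0(\Omega)$.

\medskip\noindent\emph{Step 3: weight two in degree one.}
Multiply the triangle \eqref{gysin} for $\omega_0$ on the left by $\omega_1$, and the triangle for $\omega_1$ on the right by $\nabla_0$. This gives exact sequences
\begin{gather*}
F^1(\omega_1\nabla_0)(1)\xrightarrow{\ \partial\ }F^0(\omega_1)\to F^0(\Omega),\\
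F^1(\nabla_0)\to F^1(\omega_1\nabla_0)\to F^3(\nabla_1\nabla_0)(1)\to F^2(\nabla_0).
\end{gather*}
The last term is isomorphic to $F^2(\nabla_r)=0$. By Lemmas \ref{hecke} and \ref{summand}, $\operatorname{pr}$ factors through $F^0(\omega_1)$. Put
\[
\psi=\operatorname{pr}\circ\,\partial:\ F^1(\omega_1\nabla_0)\to V(-1).
\]
Since $\eta f=0$, the image of $\psi$ contains $f$, so $\psi\ne0$.

On $F^1(\nabla_0)$, the map $\psi$ is, up to sign, the residue map to $F^0(\one)(-1)$ followed by $\operatorname{pr}$. By naturality of $\kappa_{J_\lambda}$, this residue map has image $\theta_\lambda\ker(T_r+1)$. That subspace is killed by $\operatorname{pr}$, which commutes with $\theta_\lambda$. So $\psi$ descends to
\[
F^3(\nabla_1\nabla_0)(1)\ \overset{\kappa_{\nabla_0}}{\simeq}\ F^3(\nabla_0\nabla_1)(1)=F^1(J_\alpha^\natural).
\]

All these maps commute with $\TT$ and $\varphi$. They also commute with $\theta_\mu$ for $\mu\in\alpha^\perp$. To see this, we may take $\mu$ dominant, since such elements generate $\alpha^\perp$. Then $t^\mu r=rt^\mu$ is longer than $t^\mu$, and the two corresponding cells of $Fl$ form a smooth variety in which the smaller cell is a divisor. Multiplying \eqref{gysin} by $J_\mu$ on either side gives the same triangle, namely the direct image of the Gysin triangle of this divisor. So conjugation by $J_\mu$ fixes \eqref{gysin} for $\omega_1$, compatibly with our identifications of words. It commutes with conjugation by $J_\lambda$, so it also fixes \eqref{gysin} for $\omega_0$.

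Now $\varphi=q$ on $V(-1)$, and $\theta_\alpha=\varphi$ on $F^1(J^\natural_\alpha)$ by \eqref{theta}. Hence $F^1(J_\alpha^\natural)/\ker\psi$ is a nonzero module killed by $\fm$ and by a power of $\fn_+$. By \eqref{separate}, $F^1(Z)$ has a nonzero quotient killed by $\fm$ and $\fn_+$. By (S2), some irreducible constituent of $\CH^1/\fm\CH^1$ then has $q$ as an eigenvalue of $\Frob_w$. But Lemma \ref{galois} bounds these eigenvalues by $q^{1/2}$.

This contradiction proves Proposition \ref{global}, and with it Theorem \ref{mainthm}.\qed

\end{document}
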